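# A short proof of the moderate deviation theorem for self-intersections of planar random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Chen and Rosen found the upper tail of the renormalized self-intersection local time of a planar random walk throughout the moderate deviation range. We give a short, self-contained proof under the same hypotheses. The local time is split by one sharp frequency cutoff. A moment estimate disposes of the high frequencies. A pathwise Hilbert space inequality reduces the low frequencies to the norm of a Feynman–Kac operator.

## 1. Introduction

Let $(S_t)_{t\ge0}$ be a symmetric, strongly aperiodic random walk on $\mathbb Z^2$ with $S_0=0$. Assume that its steps generate $\mathbb Z^2$ and have finite covariance matrix $\Gamma$. Put
$$B_n=\sum_{1\le s<t\le n}\mathbf 1\{S_s=S_t\}.$$
Let $\kappa=\kappa(2,2)$ be the best constant in the Gagliardo–Nirenberg inequality $\|f\|_4\le\kappa\|\nabla f\|_2^{1/2}\|f\|_2^{1/2}$ on $H^1(\mathbb R^2)$, and set
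$$K=\kappa^4/\sqrt{\det\Gamma}.$$

**Theorem** (Bass, Chen and Rosen [2, Theorem 1.1]). *If $b_n\to\infty$ and $b_n=o(n)$, then for every $\lambda>0$,*
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\big(B_n-\mathbb EB_n\ge\lambda nb_n\big)=-\frac\lambda K .$$

### Previous work

For planar Brownian motion, Le Gall [9] proved exponential integrability of the renormalized self-intersection local time, and Bass and Chen [1] found the sharp constant. The proof for random walks in [2] has three parts.

1. It imports Chen's moderate deviation theorem for smoothed local times [5, Theorem 3.1]. That result rests on folding the path onto a torus, exponential tightness, and Feynman–Kac asymptotics.
2. It proves uniform exponential integrability of $(B_n-\mathbb EB_n)/n$, using Chen's moment inequality [5, Theorem 5.1] and a weak limit theorem of Le Gall.
3. It removes the smoothing by a long exponential approximation argument [2, §§3–4], with further limits in the smoothing scale and the number of time blocks.

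The theorem is also treated in Chen's monograph [6]. Becker and König [3] and Laurent [8] developed other methods for continuous-time simple random walk. Laurent's method uses a torus and the Eisenbaum isomorphism. It covers $b_n\gg\log n$, where the centering has no effect. Park [10] recently gave a new exponential approximation for Brownian intersections. It concerns mutual intersections and one-dimensional self-intersections, which need no renormalization.

### What is new

The contribution is the proof, which replaces the three parts above by two direct arguments.

* One explicit moment bound (Proposition 1) handles renormalization and approximation together, replacing parts 2 and 3.
* The norm of the low-frequency local time is bounded pathwise by a sum of additive functionals with predictable potentials (inequality (14)). This gives the sharp upper bound directly on $\mathbb Z^2$, with no torus, compactness argument or invariance principle.

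The cutoff and the number of blocks are explicit functions of $n$. The proof also works without strong aperiodicity (Section 5).

Several ingredients are classical. The dyadic decomposition goes back to Varadhan and Le Gall; see [9]. Fourier moment expansions appear in [2, §4], and exponential time weights and Feynman–Kac lower bounds appear in [5]. The idea behind (14) comes from Blackwell's approachability theorem [4]. Rakhlin and Sridharan [11] use such pathwise inequalities to bound martingale tails.

Apart from elementary Fourier analysis and operator theory, we use only the following case of the Gärtner–Ellis theorem [7, Theorem 2.3.6].

**(GE)** *Suppose that $b_n\to\infty$ and that real random variables $Z_n$ satisfy $b_n^{-1}\log\mathbb Ee^{\theta b_nZ_n}\to K\theta^2/2$ for all $\theta\in\mathbb R$. Then $b_n^{-1}\log\mathbb P(Z_n\ge u)\to-u^2/(2K)$ for all $u>0$.*

## 2. Reduction to two propositions

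Constants $c,C>0$ depend only on the step distribution and may change from line to line. Let $\mathbb T=[-\pi,\pi)^2$ be the frequency torus and let $|\xi|$ be the distance from $\xi$ to $0$ in $\mathbb T$. In frequency integrals, $d\xi$ is Lebesgue measure divided by $(2\pi)^2$. Write $\hat g(\xi)=\sum_xg(x)e^{\mathrm i\xi\cdot x}$ and $\phi(\xi)=\mathbb Ee^{\mathrm i\xi\cdot S_1}$.

The function $\phi$ is real, and strong aperiodicity gives $|\phi|<1$ on $\mathbb T\setminus\{0\}$. By Taylor's formula and continuity,
$$1-\phi(\xi)\sim\tfrac12\,\xi\cdot\Gamma\xi\quad(\xi\to0),\qquad |\phi(\xi)|\le e^{-c|\xi|^2}\quad(\xi\in\mathbb T).\tag{1}$$
Consequently,
$$\rho_\mu(\xi):=\sum_{t\ge0}e^{-\mu t}|\phi(\xi)|^t\le\frac C{\mu+|\xi|^2}\qquad(0<\mu\le1).\tag{2}$$

Let $\mathbf 1_x$ be the indicator of the site $x$, and let $L=\sum_{t=1}^n\mathbf 1_{S_t}$ be the local time. For $a>0$, let $\Pi$ be the orthogonal projection on real $\ell^2(\mathbb Z^2)$ that keeps the frequencies $|\xi|\le a$. By Pythagoras,
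$$n+2B_n=\|L\|_2^2=X^2+H,\qquad X:=\|\Pi L\|_2,\quad H:=\|L-\Pi L\|_2^2.\tag{3}$$

**Proposition 1.** *For all $n\ge1$, all $a>0$ and all even $k\ge2$,*
$$\|H-\mathbb EH\|_{L^k}\le C\,k^{5/4}n^{3/4}a^{-1/2}.$$

Except in the proof of Proposition 1, we take
$$b=b_n,\qquad r=\lceil b^{2/3}\rceil,\qquad a=r/\sqrt n .$$

**Proposition 2.** *For every $\theta>0$,*
$$\lim_{n\to\infty}\frac1b\log\mathbb E\exp\big(\theta\sqrt{b/n}\;X\big)=\frac{K\theta^2}2 .$$

**Proof of the Theorem.** Apply (GE) to $Z_n=\pm X/\sqrt{nb}$, with an independent fair sign. Its hypothesis follows from Proposition 2, since $\frac12e^{|x|}\le\cosh x\le e^{|x|}$. We obtain
$$\frac1b\log\mathbb P\big(\tfrac12X^2\ge\lambda nb\big)\to-\frac\lambda K\qquad\text{for all }\lambda>0.\tag{4}$$
By (3),
$$B_n-\mathbb EB_n=\tfrac12X^2+\Delta,\qquad\Delta:=\tfrac12\big(H-\mathbb EH-\mathbb EX^2\big).$$
Parseval's identity and (2) give
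$$\mathbb EX^2=\int_{|\xi|\le a}\sum_{s,t=1}^n\phi(\xi)^{|t-s|}\,d\xi\le 2en\int_{|\xi|\le a}\rho_{1/n}(\xi)\,d\xi\le Cn\log(1+r^2)=o(nb).$$
Proposition 1 with $k=2\lceil b\rceil$ gives $\|H-\mathbb EH\|_{L^k}\le Cnb^{11/12}$. By Markov's inequality, for fixed $\varepsilon>0$ and large $n$,
$$\mathbb P(|\Delta|>\varepsilon nb)\le\big(C\varepsilon^{-1}b^{-1/12}\big)^{2b}.$$
This is $o(e^{-Ab})$ for every $A$. Now use (4) with $\lambda\pm\varepsilon$ and let $\varepsilon\downarrow0$. ∎

## 3. High frequencies: proof of Proposition 1

We may assume $a<\pi\sqrt2$, since otherwise $H=0$. The function $h(x)=\int_{|\eta|>a}e^{\mathrm i\eta\cdot x}\,d\eta$ is real and even, $|h|\le1$, and
$$H=nh(0)+2\sum_{1\le s<t\le n}h(S_t-S_s).$$

**Step 1: two adjacent intervals.** Let $J,J'$ be intervals of positive integers, each with at most $N$ elements, such that $w:=\max J=\min J'-1$. Put
$$I=I(J,J')=\sum_{s\in J,\ t\in J'}h(S_t-S_s).$$
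We claim that for every integer $j\ge1$,
$$\|I\|_{L^j}\le Cj^{5/4}N^{3/4}a^{-1/2}.\tag{5}$$
It suffices to treat even $j$. For $j>N$, the claim follows from $|I|\le N^2$. So let $j\le N$ be even and put $\mu=j/N$.

The processes $(S_w-S_{w-t})_t$ and $(S_{w+t}-S_w)_t$ are independent random walks with the original step distribution. Hence
$$\mathbb EI^j=\int_{|\eta_1|,\dots,|\eta_j|>a}\ \mathbb E\Big[\prod_{i=1}^j\sum_{s\in J}e^{\mathrm i\eta_i\cdot(S_w-S_s)}\Big]\ \mathbb E\Big[\prod_{i=1}^j\sum_{t\in J'}e^{\mathrm i\eta_i\cdot(S_t-S_w)}\Big]\,d\eta .$$
For a permutation $\sigma$ of $\{1,\dots,j\}$, put $\xi_i^\sigma=\eta_{\sigma(i)}+\dots+\eta_{\sigma(j)}$. Expand each product and order its $j$ times. By independence of increments, each of the two expectations has modulus at most
$$\sum_\sigma\ \sum_{0=t_0\le t_1\le\dots\le t_j\le N}\ \prod_{i=1}^j|\phi(\xi_i^\sigma)|^{t_i-t_{i-1}}\le e^{j}\sum_\sigma\prod_{i=1}^j\rho_\mu(\xi_i^\sigma).$$
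Here we inserted the factor $e^{\mu(N-t_j)}\ge1$.

Apply Cauchy–Schwarz to the sum over $\sigma$. In each resulting term, make the measure-preserving substitution $\eta\mapsto\xi^\sigma$ on $\mathbb T^j$. Of the constraints $|\eta_i|>a$, keep only $|\xi_1-\xi_2|>a$, $|\xi_3-\xi_4|>a$, and so on. The integral then factorizes:
$$\mathbb EI^j\le e^{2j}(j!)^2\Big(\iint_{|\xi-\xi'|>a}\rho_\mu(\xi)^2\rho_\mu(\xi')^2\,d\xi\,d\xi'\Big)^{j/2}.$$
In the double integral, one of $|\xi|,|\xi'|$ exceeds $a/2$. By (2), that integral is at most
$$2\int_{\mathbb T}\rho_\mu^2\int_{|\xi|>a/2}\rho_\mu^2\le\frac C{\mu(\mu+a^2)}\le C\mu^{-3/2}a^{-1}.$$
Thus $\|I\|_{L^j}\le Cj^2\mu^{-3/4}a^{-1/2}$, which is (5).

**Step 2: independent sums.** Let $Y_1,\dots,Y_m$ be independent variables, each of the form $I-\mathbb EI$ with intervals of at most $N$ elements. By (5) and $j^j\le e^jj!$,
$$\mathbb E|Y_i|^j\le j!\,\tau^j\quad(j\le k),\qquad\tau:=Ck^{1/4}N^{3/4}a^{-1/2}.$$
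In the multinomial expansion of $\mathbb E(\sum_iY_i)^k$, every term in which some exponent equals $1$ vanishes. Each remaining term is at most $k!\,\tau^k$. The number of remaining terms is the coefficient of $z^k$ in $(1+z^2+z^3+\cdots)^m$. Taking $z=1/(2\sqrt m)$ bounds this coefficient by $(1+\frac1{2m})^m(2\sqrt m)^k$. Therefore
$$\Big\|\sum_{i=1}^mY_i\Big\|_{L^k}\le4k\tau\sqrt m.\tag{6}$$

**Step 3: dyadic decomposition.** For $N=1,2,4,\dots$ and integers $i\ge0$ with $(2i+1)N<n$, consider the integer intervals
$$J=\big(2iN,(2i+1)N\big],\qquad J'=\big((2i+1)N,(2i+2)N\big]\cap[1,n].$$
Every pair $1\le s<t\le n$ lies in exactly one of the sets $J\times J'$. For fixed $N$ there are at most $n/N$ such sets. The corresponding variables $I(J,J')$ are independent, because they depend on disjoint sets of steps. By (6) and the triangle inequality,
$$\|H-\mathbb EH\|_{L^k}\le Ck^{5/4}a^{-1/2}\sum_{\text{dyadic }N<n}N^{3/4}\sqrt{n/N}\le Ck^{5/4}n^{3/4}a^{-1/2}.\qquad∎$$

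## 4. Low frequencies: proof of Proposition 2

Fix $\theta>0$ and put $\beta=\theta\sqrt{b/n}$. Then
$$\beta\to0,\qquad\beta/a\to0,\qquad n\beta^2=\theta^2b.$$
Throughout this section $n$ is large, and all functions on $\mathbb Z^2$ or $\mathbb R^2$ other than Fourier transforms are real.

### 4.1. Preliminaries

Let $Pg(x)=\mathbb Eg(x+S_1)$. For $g\in\ell^2(\mathbb Z^2)$ and $f\in H^1(\mathbb R^2)$, put
$$\mathcal E(g)=\langle g,g-Pg\rangle=\int_{\mathbb T}(1-\phi)|\hat g|^2\,d\xi,\qquad\mathcal D(f)=\frac12\int_{\mathbb R^2}\nabla f\cdot\Gamma\nabla f\,dx.$$
The change of variables $x\mapsto\Gamma^{1/2}x$ shows that $2K$ is the best constant in
$$\|f\|_4^4\le2K\,\|f\|_2^2\,\mathcal D(f).\tag{7}$$

Suppose that $f\in L^2(\mathbb R^2)$ is continuous and its Fourier transform is supported in the disc $|\xi|\le\delta$, where $\delta\le1$. Let $g$ be its restriction to $\mathbb Z^2$. Fourier inversion shows that $\hat g=\hat f$ on $\mathbb T$. Conversely, every $g\in\ell^2$ with $\hat g$ supported in this disc arises in this way. The transform of $f^2$ is supported in the disc of radius $2\delta<\pi$, so $g^2$ and $f^2$ also have the same transform. By Plancherel and (1),
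$$\|g\|_2=\|f\|_2,\qquad\|g\|_4=\|f\|_4,\qquad\mathcal E(g)=(1+o(1))\,\mathcal D(f),\tag{8}$$
where $o(1)\to0$ as $\delta\to0$, uniformly in $f$.

For $V:\mathbb Z^2\to[0,1]$, define the operator $T_V=e^{V/2}Pe^{V/2}$. By the Markov property,
$$u_t(x):=\mathbb E\exp\sum_{s=1}^tV(x+S_s)=(Pe^V)^t1(x),\qquad(Pe^V)^t=e^{-V/2}\,T_V^t\,e^{V/2}.\tag{9}$$
The matrix $T_V$ is symmetric with nonnegative entries. Its norm on $\ell^2$ is therefore the supremum of its Rayleigh quotient. Writing the test vector as $e^{-V/2}g$, we get
$$\|T_V\|=\sup_{\|g\|_2=1}\frac{1-\mathcal E(g)}{\langle e^{-V},g^2\rangle}.\tag{10}$$

### 4.2. The lower bound

Fix a Schwartz function $f$ with $\|f\|_2=1$ and compactly supported Fourier transform. On $\mathbb Z^2$, define
$$g(x)=\beta f(\beta x),\qquad V=g^2/\|f\|_4^2.$$
Then $\|V\|_\infty=O(\beta^2)$, and (8) gives
$$\|g\|_2=1,\qquad\|V\|_2=\beta,\qquad\langle V,g^2\rangle=\beta^2\|f\|_4^2,\qquad\mathcal E(g)\sim\beta^2\mathcal D(f).$$
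Using this $g$ in (10),
$$\log\|T_V\|\ge\beta^2\big(\|f\|_4^2-\mathcal D(f)+o(1)\big).$$

The frequencies of $V$ are $O(\beta)=o(a)$, so $\Pi$ fixes every translate of $V$. For every $x$, therefore,
$$\sum_{t=1}^nV(x+S_t)=\langle V(x+\cdot),\Pi L\rangle\le\beta X.$$
The norm of a symmetric matrix with nonnegative entries is at most the supremum of its row sums (Schur's test). Applying this to $T_V^n$ and using (9),
$$\|T_V\|^n=\|T_V^n\|\le\sup_xT_V^n1(x)\le e^{1/2}\sup_xu_n(x)\le e^{1/2}\,\mathbb Ee^{\beta X}.$$
It follows that
$$\liminf_{n\to\infty}\frac1b\log\mathbb Ee^{\beta X}\ge\theta^2\big(\|f\|_4^2-\mathcal D(f)\big).$$
Replace $f$ by $sf(s\,\cdot)$ and optimize over $s>0$. The right side becomes $\theta^2\|f\|_4^4/(4\mathcal D(f))$. Schwartz functions with compactly supported transform are dense in $H^1$, and (7) is sharp. So the supremum over $f$ is $K\theta^2/2$, as required.

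### 4.3. The upper bound

**Step 1: the operator norm.** Put
$$\Lambda=\sup\{\log\|T_V\|:\ V\ge0,\ \|V\|_2\le\beta\}.$$
Taking $V=0$ shows that $\Lambda\ge0$. We claim that
$$\Lambda\le\big(K/2+o(1)\big)\beta^2.\tag{11}$$
In (10), the numerator is at most $e^{-\mathcal E(g)}$. By Jensen's inequality, the denominator is at least $e^{-\langle V,g^2\rangle}$. Cauchy–Schwarz then gives
$$\Lambda\le\sup_{\|g\|_2=1}\big\{\beta\|g\|_4^2-\mathcal E(g)\big\}.\tag{12}$$

Fix $\varepsilon>0$ and write $g=g_1+g_2$, where $\hat g_1=\hat g\,\mathbf 1\{|\xi|\le\delta\}$. If $\delta=\delta(\varepsilon)$ is small, (7) and (8) give $\|g_1\|_4^2\le(1+\varepsilon)\sqrt{2K\mathcal E(g)}$. Since $1-\phi$ is bounded away from zero on $\{|\xi|>\delta\}$, we also have $\|g_2\|_4^2\le\|g_2\|_2^2\le C_\varepsilon\mathcal E(g)$. Hence
$$\|g\|_4^2\le(1+\varepsilon)\|g_1\|_4^2+(1+\varepsilon^{-1})\|g_2\|_4^2\le(1+\varepsilon)^2\sqrt{2K\mathcal E(g)}+C'_\varepsilon\mathcal E(g).$$
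Insert this in (12) and maximize the resulting quadratic in $\sqrt{\mathcal E(g)}$. For small $\beta$ we get
$$\Lambda\le\frac{(1+\varepsilon)^4K\beta^2}{2(1-C'_\varepsilon\beta)},$$
which proves (11).

**Step 2: one block of time.** Put $N=\lceil n/r\rceil$. Then $rN\sim n$ and $Na\beta\le2\theta\sqrt b$. We claim that for all large $n$,
$$\sup_x\mathbb E\exp\Big(\beta\sum_{t=1}^N|v(x+S_t)|\Big)\le b\,e^{N\Lambda}\qquad\text{whenever }\Pi v=v\text{ and }\|v\|_2\le1.\tag{13}$$
Let $V=\beta|v|$, so that the expectation in (13) is $u_N(x)$. By telescoping,
$$u_N-1=\sum_{t=0}^{N-1}(Pe^V)^tP(e^V-1).$$
By (9), $\|(Pe^V)^t\|\le e^{1/2}e^{t\Lambda}$. Also $\|e^V-1\|_2\le2\beta$. Thus
$$\|u_N-1\|_2\le CN\beta e^{N\Lambda}.$$

To turn this into a pointwise bound, run the walk for $q=\lceil a^{-2}\rceil$ additional steps. Parseval gives $\|\Pi\mathbf 1_x\|_2\le\min(a,1)$, so $|v(x)|=|\langle v,\Pi\mathbf 1_x\rangle|\le\min(a,1)$. Hence $q\|V\|_\infty\le\beta/a+\beta\le1$. By (1), the law of $S_q$ has $\ell^2$ norm $(\int\phi^{2q})^{1/2}\le Ca$. Therefore, pointwise,
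$$u_N\le u_{q+N}\le e\,P^qu_N\le e\big(1+Ca\|u_N-1\|_2\big)\le C(1+\theta\sqrt b)\,e^{N\Lambda}.$$
This proves (13), since $b\to\infty$.

**Step 3: linearizing the norm along the path.** Cut $\{1,\dots,n\}$ into consecutive intervals $J_1,\dots,J_r$, each with at most $N$ elements. Define
$$y_i=\sum_{t\in J_i}\Pi\mathbf 1_{S_t},\qquad z_i=y_1+\dots+y_i,\qquad R_i=\sqrt{\|z_i\|_2^2+r(Na)^2},\qquad v_i=\frac{z_{i-1}}{R_{i-1}},$$
with $z_0=0$. Since $\|y_i\|_2\le Na$ and $R_{i-1}\ge R_0=Na\sqrt r$,
$$R_i-R_{i-1}\le\frac{R_i^2-R_{i-1}^2}{2R_{i-1}}=\langle v_i,y_i\rangle+\frac{\|y_i\|_2^2}{2R_{i-1}}\le\langle v_i,y_i\rangle+\frac{Na}{2\sqrt r}.$$
Sum over $i$, and use $X=\|z_r\|_2\le R_r$ and $\Pi v_i=v_i$. This gives the pathwise inequality
$$X\le\tfrac32Na\sqrt r+\sum_{i=1}^r\sum_{t\in J_i}v_i(S_t).\tag{14}$$

The function $v_i$ is determined by the walk before the interval $J_i$, and $\|v_i\|_2\le1$. By the Markov property, we may apply (13) conditionally to $J_r,J_{r-1},\dots,J_1$ in turn. We obtain
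$$\mathbb Ee^{\beta X}\le e^{3\theta\sqrt{br}}\big(b\,e^{N\Lambda}\big)^r.$$
Since $r=\lceil b^{2/3}\rceil$, both $\sqrt{br}$ and $r\log b$ are $o(b)$. By (11), $rN\Lambda\le(K\theta^2/2+o(1))\,b$. Hence
$$\limsup_{n\to\infty}\frac1b\log\mathbb Ee^{\beta X}\le\frac{K\theta^2}2.$$
This completes the proof of Proposition 2, and of the Theorem. ∎

## 5. Periodic walks

The same proof covers symmetric finite-variance walks whose steps generate $\mathbb Z^2$ but which are not strongly aperiodic, such as simple random walk.

For such a walk, $\phi=1$ only at $0$. The set $G=\{|\phi|=1\}$ is a subgroup of $\mathbb T$ with at most two elements, because $\phi(\xi)=-1$ determines $e^{\mathrm i\xi\cdot x}$ on a generating set. The function $|\phi|$ is $G$-periodic. So the second bound in (1), and hence (2), hold with $|\xi|$ replaced by $d(\xi)=\operatorname{dist}(\xi,G)$.

Make the same replacement in the definitions of $\Pi$ and $h$. The function $d$ is even and subadditive, and $\int F(d(\xi))\,d\xi\le2\int F(|\xi|)\,d\xi$ for every $F\ge0$. Thus Sections 2 and 3 change only in their constants. In Section 4, $\Pi$ still fixes all frequencies $|\xi|\le a$, the bounds $\|\Pi\mathbf 1_x\|_2\le\min(a,1)$ and $\int\phi^{2q}\le C/q$ still hold, and $1-\phi$ still vanishes only at $0$. That section therefore applies as written.
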